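\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\dd}{\textup{d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Extreme statistics of L{\'e}vy subordinate Brownian motion from one size-biased jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many independent searchers look for the same target, the search ends at the smallest of their first hitting times (FHTs). Suppose each searcher is a Brownian motion time changed by a L{\'e}vy subordinator, as is the case for L{\'e}vy flights. Lawley proved that the distribution function of a single FHT is then asymptotically linear at short times, and he deduced the limit law and moments of the $k$th fastest FHT. We give a short, self-contained proof of this theorem in its full generality. We single out one jump of the subordinator, chosen with probability proportional to its size. The short-time asymptotics follow from an inclusion between two sets of times, an exact formula for the law of the chosen jump, and dominated convergence. The proof does not estimate the small jumps, enlarge the target, or use the Markov property of the searcher. It therefore also covers some non-Markovian searchers, such as subordinate fractional Brownian motion.
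\end{abstract}

\section{Introduction}

How long does the fastest of many random searchers need to reach a target? This question sets the timescale of any process that is triggered by a first arrival, and such processes are common in cell biology \cite{schuss2019,lawley2023rev}. If $X=\{X(t)\}_{t\ge0}$ is the path of one searcher and $U$ is the target, the first hitting time (FHT) is
\begin{align}\label{fht}
\tau:=\inf\{t>0:X(t)\in U\}.
\end{align}
For $N$ searchers with independent and identically distributed (iid) FHTs $\tau_{1},\dots,\tau_{N}$, the search ends at the extreme FHT $T_{N}:=\min\{\tau_{1},\dots,\tau_{N}\}$.

For diffusive searchers, $T_{N}$ is of order $1/\ln N$ \cite{weiss1983}. Lawley \cite{lawley2021} showed that jumps change this order to $1/N$. He considered
\begin{align}\label{tc}
X(t):=B(S(t))+X(0),\quad t\ge0,
\end{align}
where $B$ is a Brownian motion in $\R^{d}$ and $S$ is an independent subordinator with L{\'e}vy measure $\nu\neq0$. For searchers that start away from the target, his main theorem states that
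\begin{align}\label{st0}
\P(\tau\le t)\sim\P(X(t)\in U)\sim\rho t\quad\text{as }t\to0+,
\end{align}
where $f\sim g$ stands for $f/g\to1$ and
\begin{align}\label{rho}
\rho:=\int_{0}^{\infty}\P(B(s)+X(0)\in U)\,\nu(\dd s).
\end{align}
The theorem also gives the resulting limit laws and moments of the fastest FHTs.

The proof in \cite{lawley2021} has three stages. The first finds the asymptotics of $\P(X(t)\in U)$ by treating compound Poisson subordinators and then controlling the small jumps through a dyadic decomposition. The second compares $\P(\tau\le t)$ with $\P(X(t)\in U)$. It uses a target enlarged by $t^{1/4}$, an auxiliary hitting time, the strong Markov property, and the short-time law of large numbers for $S$. The third quotes two theorems on order statistics from \cite{madrid2020}.

In this paper, we replace the first two stages by a single argument. Choose one jump of $S$ in $[0,t]$ with probability proportional to its size. Call its size $J$, and let $R:=S(t)-J$ be the remainder. Since $S$ is nondecreasing, up to time $t$ the searcher samples the Brownian path only in the two windows
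\begin{align*}
[0,R]\quad\text{and}\quad[J,J+R].
\end{align*}
The law of $(J,R)$ is given by a classical exact formula \cite{ppy1992}. In that formula, $J$ is integrated against $\nu$ and $R$ becomes a copy of $S(t)$, which vanishes as $t\to0+$. The windows thus shrink to the two points $0$ and $J$, and dominated convergence gives both relations in \eqref{st0} together. We also prove the statements about order statistics directly, so no result of \cite{lawley2021} or \cite{madrid2020} is used.

Section~\ref{prelim} fixes notation and defines the size-biased jump. Section~\ref{math} states the results, and section~\ref{examples} gives two examples. Section~\ref{discussion} compares the argument with earlier ones. The appendix contains all of the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Subordinators}

Let $S=\{S(t)\}_{t\ge0}$ be a subordinator, that is, a nondecreasing, right-continuous L{\'e}vy process started at $0$. It has a drift $b\ge0$ and a L{\'e}vy measure $\nu$ on $(0,\infty)$ with $\int_{0}^{\infty}\min\{1,s\}\,\nu(\dd s)<\infty$. We need only its standard construction \cite{bertoin1996}. For fixed $t>0$, the sizes $\{s_{i}\}$ of the jumps of $S$ during $[0,t]$ form a Poisson point process with intensity $t\nu$, and
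\begin{align*}
S(t)=bt+\sum_{i}s_{i}.
\end{align*}

\subsection{A size-biased jump}

Given $S$, and using randomness independent of everything else, set
\begin{align}\label{J}
J_{t}:=\begin{cases}
s_{i}&\text{with probability }s_{i}/S(t),\\
0&\text{with probability }bt/S(t),
\end{cases}
\qquad R_{t}:=S(t)-J_{t}.
\end{align}
If $S(t)=0$, set $J_{t}=R_{t}=0$. Before the chosen jump $S$ is at most $R_{t}$, and from that jump until time $t$ it lies between $J_{t}$ and $S(t)$. Hence
\begin{align}\label{windows}
\{S(t'):0\le t'\le t\}\subset[0,R_{t}]\cup[J_{t},J_{t}+R_{t}].
\end{align}
This also holds if $J_{t}=0$, since then $R_{t}=S(t)$.

\subsection{Order statistics}

For iid $\tau_{1},\tau_{2},\dots$ in $[0,\infty]$, let $T_{1,N}\le\dots\le T_{N,N}$ be the first $N$ of them in increasing order, so that $T_{1,N}=T_{N}$. The law $\textup{Erlang}(1,k)$ has survival function $e^{-z}\sum_{j<k}z^{j}/j!$ and $m$th moment $\Gamma(k+m)/\Gamma(k)$. For $k=1$ it is the law $\textup{Exponential}(1)$. We write $\to_{\dd}$ for convergence in distribution.

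\section{General analysis}\label{math}

\subsection{Two propositions}

The first proposition says that, to first order in $t$, the chosen jump is distributed according to $t\nu$ and the remainder can be set to zero.

\begin{proposition}\label{jump}
Let $G:[0,\infty)^{2}\to[0,1]$ be Borel. Assume that
\begin{enumerate}
\item[(i)] $G(0,0)=0$, and $G(s,r)/(s+r)\to0$ as $s+r\to0+$;
\item[(ii)] $G(s,r)\to G(s,0)$ as $r\to0+$, for each $s>0$.
\end{enumerate}
Then
\begin{align*}
\lim_{t\to0+}\frac{\E[G(J_{t},R_{t})]}{t}=\int_{0}^{\infty}G(s,0)\,\nu(\dd s)<\infty.
\end{align*}
\end{proposition}

The second proposition passes from one searcher to many. The statement is due to Madrid and Lawley \cite{madrid2020}, and we include a short proof.

\begin{proposition}\label{order}
Let $\tau_{1},\tau_{2},\dots$ be iid in $[0,\infty]$, with $\P(\tau_{1}\le t)\sim\rho t$ as $t\to0+$ for some $\rho\in(0,\infty)$. For each fixed $k\ge1$,
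\begin{align}\label{erlang}
(\rho N)T_{k,N}\to_{\dd}\textup{Erlang}(1,k)\quad\text{as }N\to\infty.
\end{align}
If also $\E[T_{n}]<\infty$ for some $n\ge1$, then for every $m\in(0,\infty)$,
\begin{align}\label{moments}
\E[(T_{k,N})^{m}]\sim\frac{\Gamma(k+m)}{\Gamma(k)}\frac{1}{(\rho N)^{m}}\quad\text{as }N\to\infty.
\end{align}
\end{proposition}

\subsection{Subordinated processes}

The argument uses little about Brownian motion, so we state it for a general parent process. Let $Y=\{Y(s)\}_{s\ge0}$ be a process in $\R^{d}$ that has continuous paths and is independent of $S$. Let $U\subset\R^{d}$ be closed and nonempty, and put
\begin{align*}
F(s):=\P(Y(s)\in U),\qquad\sigma:=\inf\{s\ge0:Y(s)\in U\}.
\end{align*}

\begin{proposition}\label{parent}
Assume that
\begin{enumerate}
\item[(a)] $\P(\sigma\le s)/s\to0$ as $s\to0+$;
\item[(b)] $F$ is continuous on $(0,\infty)$.
\end{enumerate}
Then $X(t):=Y(S(t))$ and its FHT $\tau$ in \eqref{fht} satisfy
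\begin{align*}
\lim_{t\to0+}\frac{\P(\tau\le t)}{t}
=\lim_{t\to0+}\frac{\P(X(t)\in U)}{t}
=\int_{0}^{\infty}F(s)\,\nu(\dd s)<\infty.
\end{align*}
\end{proposition}

\subsection{Subordinate Brownian motion}\label{sb}

We now adopt the hypotheses of \cite{lawley2021}. Let $d\ge1$, and let $B$ be a Brownian motion in $\R^{d}$ with $\E\|B(s)\|^{2}=2ds$. Let $S$ be a subordinator with any drift $b\ge0$ and any L{\'e}vy measure $\nu\neq0$. Let the target $U\subset\R^{d}$ be nonempty and equal to the closure of its interior. Let the law of $X(0)$ have compact support $U_{0}$ disjoint from $U$. Assume that $B$, $S$, and $X(0)$ are independent, and define $X$ by \eqref{tc} and $\tau$ by \eqref{fht}.

\begin{theorem}[Lawley {\cite[Theorem 3]{lawley2021}}]\label{key}
In this setting, the rate $\rho$ in \eqref{rho} lies in $(0,\infty)$, and
\begin{align*}
\P(\tau\le t)\sim\P(X(t)\in U)\sim\rho t\quad\text{as }t\to0+.
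\end{align*}
For iid copies of $\tau$ and each fixed $k\ge1$, as $N\to\infty$,
\begin{align*}
(\rho N)T_{N}\to_{\dd}\textup{Exponential}(1),\qquad
(\rho N)T_{k,N}\to_{\dd}\textup{Erlang}(1,k).
\end{align*}
If $\E[T_{n}]<\infty$ for some $n\ge1$, then \eqref{moments} holds for every $m\in(0,\infty)$.
\end{theorem}

We make three comments on the proof. First, it needs only that $U$ is closed, has positive Lebesgue measure, and lies at a positive distance from $U_{0}$. Second, finite and infinite L{\'e}vy measures, with or without drift, are covered by one formula, namely \eqref{exact} below. Third, for non-Brownian parents, section~3.2 of \cite{lawley2021} gives upper and lower bounds on $\P(\tau\le t)$ whose rates differ in general. Proposition~\ref{parent} shows that, under its hypotheses, the lower bound is sharp.

\section{Examples}\label{examples}

\subsection{Half-line with a fractional Brownian parent}

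Let $Y$ be a one-dimensional fractional Brownian motion with Hurst index $h\in(0,1)$ and $\E[Y(s)^{2}]=2s^{2h}$. Let $U=(-\infty,-L]$ with $L>0$. By self-similarity and Markov's inequality,
\begin{align*}
\P(\sigma\le s)\le s^{2}L^{-2/h}\,\E\Big[\sup_{u\le1}|Y(u)|^{2/h}\Big].
\end{align*}
The expectation is finite, because the supremum of a continuous Gaussian process on a compact interval has moments of all orders \cite{fernique1970}. Further, $F(s)=\P(\sqrt{2}s^{h}Z\ge L)$ with $Z$ standard normal, and this is continuous in $s$. Hence Proposition~\ref{parent} applies.

Take the $(\alpha/2)$-stable subordinator with $\nu([s,\infty))=Ks^{-\alpha/2}/\Gamma(1-\alpha/2)$, where $\alpha\in(0,2)$ and $K>0$. With $\gamma:=\alpha/(2h)$, Fubini's theorem gives $\P(\tau\le t)\sim\rho t$ for
\begin{align*}
\rho=\frac{K\,\E[(\sqrt{2}Z/L)^{\gamma}1_{Z>0}]}{\Gamma(1-\alpha/2)}
=\frac{2^{\gamma-1}\Gamma(\frac{1+\gamma}{2})}{\sqrt{\pi}\,\Gamma(1-\frac{\alpha}{2})}\frac{K}{L^{\gamma}},
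\end{align*}
and so \eqref{erlang} holds. For $h=1/2$, this reduces to the known L{\'e}vy flight rate $K\Gamma(\alpha)\sin(\alpha\pi/2)/(\pi L^{\alpha})$ \cite{palyulin2019,lawley2021}.

\subsection{A target with a thick boundary}\label{thick}

Let $d=1$ and $X(0)=0$, and let $D\subset[1,2]$ be a Cantor set of positive length. Take $U$ to be the closure of the union of the open middle thirds of the bounded gaps of $D$. Then $U$ satisfies the hypotheses of Theorem~\ref{key}. Every neighborhood of a point of $D$ contains a whole gap, so $D\subset\partial U$. Thus $\partial U$ contributes a positive amount to $\rho$. A proof of the full theorem therefore cannot assume that the searcher jumps into the interior of the target. In our proof, condition (b) takes care of this.

\section{Discussion}\label{discussion}

We have derived Theorem~\ref{key} from the inclusion \eqref{windows} and the law of a size-biased jump. The theorem is Lawley's \cite{lawley2021}, and we know of no other earlier proof at this level of generality. We follow him in conditioning on the subordinator and in using $\P(X(t)\in U)$ as a lower bound for $\P(\tau\le t)$.

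The tools are classical. Lemma~\ref{mecke} below is a special case of the Mecke equation \cite{mecke1967,last2017}. The law of a size-biased jump goes back to McCloskey and to Perman, Pitman, and Yor \cite{ppy1992}; see \cite[section~3]{pitman2003}. Its one-variable version is Steutel's size-bias identity for infinitely divisible laws, which is surveyed in \cite{arratia2019}. Poisson approximation of order statistics is standard, and convergence of moments of extremes was studied by Pickands \cite{pickands1968}. What we add is the pairing of the size-biased jump with \eqref{windows}, which turns a path event into a function of two numbers whose joint law is explicit.

The principle that one jump governs short-time behavior is also old. It is usually made precise by splitting the jumps at a threshold and counting the large ones \cite{leandre1987,figueroa2014}, which requires separate estimates for the small jumps. Size biasing removes this step. A jump of size $s$ receives a weight proportional to $s$, which is exactly the factor that makes $\nu$ integrable near zero.

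One could also shorten the original proof by quoting a general limit theorem. For a L{\'e}vy process $X$ started at $0$, the ratio $\P(X(t)\in A)/t$ converges to the L{\'e}vy measure of $A$ whenever $A$ is bounded away from $0$ and its boundary is null for that measure (see \cite[Corollary~8.9]{sato1999} and \cite{kuhn2019}). This amounts to citing the first stage of the proof. It would still leave the comparison with $\P(\tau\le t)$, through an enlarged target and the strong Markov property, and it would need a further argument for targets like the one in section~\ref{thick}. The proof below uses none of these.

\section{Appendix}

We begin with the identity for the jumps of $S$. It is well known, and we prove it for completeness.

\begin{lemma}\label{mecke}
For $t>0$ and Borel $f:(0,\infty)\times[0,\infty)\to[0,\infty)$,
\begin{align*}
\E\sum_{i}f(s_{i},S(t)-s_{i})=t\int_{0}^{\infty}\E[f(s,S(t))]\,\nu(\dd s).
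\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{mecke}]
Both sides are countably additive in $f$, so we may assume that $f(s,\cdot)=0$ for $s$ outside a set $A$ with $\lambda:=t\nu(A)\in(0,\infty)$. Write $S(t)=V+\xi_{1}+\dots+\xi_{M}$, where the $\xi_{j}$ are the jumps with size in $A$. Here $M$ is Poisson with mean $\lambda$, each $\xi_{j}$ has law $t\nu|_{A}/\lambda$, and all these variables are independent. By symmetry, the left side equals
\begin{align*}
\sum_{n\ge1}n\,\P(M=n)\,\E[f(\xi_{n},V+\xi_{1}+\dots+\xi_{n-1})].
\end{align*}
Since $n\,\P(M=n)=\lambda\,\P(M=n-1)$, this is the right side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jump}]
Let $g(s,r):=G(s,r)/(s+r)$ and $g(0,0):=0$. By (i) and $G\le1$, the function $g$ is bounded, say by $C\ge1$. Also $sg(s,r)\le1$, so
\begin{align}\label{dom}
sg(s,r)\le C\min\{1,s\}.
\end{align}
By the definition \eqref{J},
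\begin{align*}
\E[G(J_{t},R_{t})\,|\,S]=bt\,g(0,S(t))+\sum_{i}s_{i}\,g(s_{i},S(t)-s_{i}).
\end{align*}
Taking expectations and applying Lemma~\ref{mecke} gives the exact formula
\begin{align}\label{exact}
\frac{\E[G(J_{t},R_{t})]}{t}=b\,\E[g(0,S(t))]+\int_{0}^{\infty}\E[s\,g(s,S(t))]\,\nu(\dd s).
\end{align}
As $t\to0+$, we have $S(t)\to0$ almost surely. Thus $g(0,S(t))\to0$ by (i), and $sg(s,S(t))\to G(s,0)$ by (ii). Since $g$ is bounded and the bound \eqref{dom} is $\nu$-integrable, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{order}]
Rescale time so that $\rho=1$, and let $q(t):=\P(\tau_{1}>t)$. For $z>0$, we have $NT_{k,N}>z$ exactly when fewer than $k$ of $\tau_{1},\dots,\tau_{N}$ are at most $z/N$. The number of these is binomial with mean $N(1-q(z/N))\to z$. The Poisson limit of the binomial law gives
\begin{align*}
\P(NT_{k,N}>z)\to e^{-z}\sum_{j<k}\frac{z^{j}}{j!},
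\end{align*}
which is \eqref{erlang}.

Now suppose $\E[T_{n}]<\infty$. The ratio $-\ln q(t)/\ln(1+t)\in(0,\infty]$ tends to $1$ as $t\to0+$. Its lower limit as $t\to\infty$ is at least $1/n$, because $q(t)^{n}\le\E[T_{n}]/t$. On compact subsets of $(0,\infty)$ it is bounded away from zero, because $q$ is nonincreasing and less than $1$ there. Hence $q(t)\le(1+t)^{-c}$ for some $c>0$ and all $t>0$.

Fix $N_{0}\ge k$ with $cN_{0}/(2k)>m$. For $N\ge N_{0}$, form $k$ disjoint groups of $\lfloor N/k\rfloor\ge N/(2k)$ searchers. If $T_{k,N}>t$, then some group has no arrival by time $t$. Therefore
\begin{align*}
\P(NT_{k,N}>z)\le k\Big(1+\frac{z}{N}\Big)^{-cN/(2k)}\le k\Big(1+\frac{z}{N_{0}}\Big)^{-cN_{0}/(2k)},
\end{align*}
where the last step is Bernoulli's inequality. Dominated convergence in
\begin{align*}
\E[(NT_{k,N})^{m}]=\int_{0}^{\infty}mz^{m-1}\,\P(NT_{k,N}>z)\,\dd z
\end{align*}
now gives \eqref{moments}.
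\end{proof}

\begin{proof}[Proof of Proposition~\ref{parent}]
Define
\begin{align*}
H(s,r):=\P\big(Y(u)\in U\text{ for some }u\in[0,r]\cup[s,s+r]\big).
\end{align*}
This is a Borel function, since the distance from $U$ to $Y([0,r]\cup[s,s+r])$ is continuous in $(s,r)$. Because $X$ is right-continuous and $U$ is closed, $\tau\le t$ implies $Y(S(\tau))\in U$. By \eqref{windows} and the independence of $Y$ and $(J_{t},R_{t})$,
\begin{align}\label{sandwich}
\E[F(J_{t}+R_{t})]=\P(X(t)\in U)\le\P(\tau\le t)\le\E[H(J_{t},R_{t})].
\end{align}

We apply Proposition~\ref{jump} to $F(s+r)$ and to $H(s,r)$. Both satisfy (i), by (a) and the inequalities
\begin{align*}
F(s+r)\le H(s,r)\le\P(\sigma\le s+r).
\end{align*}
Both equal $F(s)$ at $r=0$, since (a) forces $\P(Y(0)\in U)=0$. The first satisfies (ii) by (b). The second satisfies (ii) because $Y$ is continuous and $U$ is closed, so that the events defining $H(s,r)$ decrease to $\{Y(0)\in U\}\cup\{Y(s)\in U\}$ as $r\downarrow0$. Hence both ends of \eqref{sandwich}, divided by $t$, converge to $\int_{0}^{\infty}F(s)\,\nu(\dd s)<\infty$.
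\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Take $Y(s)=B(s)+X(0)$, and let $L>0$ be the distance from $U_{0}$ to $U$. Doob's maximal inequality for the submartingale $\|B\|^{4}$ gives (a):
\begin{align*}
\P(\sigma\le s)\le\P\Big(\sup_{u\le s}\|B(u)\|\ge L\Big)\le\frac{\E\|B(1)\|^{4}}{L^{4}}\,s^{2}.
\end{align*}
Let $p_{s}$ be the Gaussian density of $B(s)$. As $s'\to s>0$, we have $p_{s'}\to p_{s}$ pointwise, so $|F(s')-F(s)|\le\int|p_{s'}-p_{s}|\to0$ by Scheff{\'e}'s lemma. This gives (b). Finally, $F(s)>0$ for all $s>0$ because $p_{s}>0$ and $U$ has nonempty interior, so $\nu\neq0$ gives $\rho>0$. Propositions~\ref{parent} and \ref{order} now yield the theorem.
\end{proof}

\begin{remark}
The formula for the order statistic $T_{k,N}$ in \cite{lawley2021}, read literally, discards repeated values. This changes nothing, since $\tau$ has no finite atoms. Indeed, $\P(\tau=0)=0$, and for $0<t'<t$,
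\begin{align*}
\P(\tau=t)&\le\P(X(t)\in U,\,X(t')\notin U)\\
&=\E[F(S(t))-F(S(t'))]+\P(X(t)\notin U,\,X(t')\in U).
\end{align*}
Both terms vanish as $t'\uparrow t$, because $S(t')\to S(t)$ almost surely, $F$ and $B$ are continuous, and $U$ is closed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{schuss2019}
Z.~Schuss, K.~Basnayake, and D.~Holcman.
\newblock Redundancy principle and the role of extreme statistics in molecular and cellular biology.
\newblock {\em Phys Life Rev}, 28:52--79, 2019.

\bibitem{lawley2023rev}
S.~D. Lawley.
\newblock Competition of many searchers.
\newblock arXiv:2310.02157, 2023.

\bibitem{weiss1983}
G.~H. Weiss, K.~E. Shuler, and K.~Lindenberg.
\newblock Order statistics for first passage times in diffusion processes.
\newblock {\em J Stat Phys}, 31(2):255--278, 1983.

\bibitem{lawley2021}
S.~D. Lawley.
\newblock Extreme statistics of superdiffusive {L}{\'e}vy flights and every other {L}{\'e}vy subordinate {B}rownian motion.
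\newblock arXiv:2103.07851, 2021.

\bibitem{madrid2020}
J.~B. Madrid and S.~D. Lawley.
\newblock Competition between slow and fast regimes for extreme first passage times of diffusion.
\newblock {\em J Phys A}, 53(33):335002, 2020.

\bibitem{ppy1992}
M.~Perman, J.~Pitman, and M.~Yor.
\newblock Size-biased sampling of {P}oisson point processes and excursions.
\newblock {\em Probab Theory Related Fields}, 92:21--39, 1992.

\bibitem{bertoin1996}
J.~Bertoin.
\newblock {\em {L}{\'e}vy Processes}.
\newblock Cambridge University Press, 1996.

\bibitem{fernique1970}
X.~Fernique.
\newblock Int{\'e}grabilit{\'e} des vecteurs gaussiens.
\newblock {\em C R Acad Sci Paris S{\'e}r A}, 270:1698--1699, 1970.

\bibitem{palyulin2019}
V.~V. Palyulin, G.~Blackburn, M.~A. Lomholt, N.~W. Watkins, R.~Metzler, R.~Klages, and A.~V. Chechkin.
\newblock First passage and first hitting times of {L}{\'e}vy flights and {L}{\'e}vy walks.
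\newblock {\em New J Phys}, 21(10):103028, 2019.

\bibitem{mecke1967}
J.~Mecke.
\newblock Station{\"a}re zuf{\"a}llige {M}a{\ss}e auf lokalkompakten {A}belschen {G}ruppen.
\newblock {\em Z Wahrsch Verw Gebiete}, 9:36--58, 1967.

\bibitem{last2017}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the {P}oisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{pitman2003}
J.~Pitman.
\newblock {P}oisson--{K}ingman partitions.
\newblock arXiv:math/0210396, 2002.

\bibitem{arratia2019}
R.~Arratia, L.~Goldstein, and F.~Kochman.
\newblock Size bias for one and all.
\newblock {\em Probab Surv}, 16:1--61, 2019.

\bibitem{pickands1968}
J.~Pickands III.
\newblock Moment convergence of sample extremes.
\newblock {\em Ann Math Statist}, 39:881--889, 1968.

\bibitem{leandre1987}
R.~L{\'e}andre.
\newblock Densit{\'e} en temps petit d'un processus de sauts.
\newblock In {\em S{\'e}minaire de Probabilit{\'e}s XXI}, pages 81--99. Springer, 1987.

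\bibitem{figueroa2014}
J.~E. Figueroa-L{\'o}pez and P.~Tankov.
\newblock Small-time asymptotics of stopped {L}{\'e}vy bridges and simulation schemes with controlled bias.
\newblock {\em Bernoulli}, 20(3):1126--1164, 2014.

\bibitem{sato1999}
K.~Sato.
\newblock {\em {L}{\'e}vy Processes and Infinitely Divisible Distributions}.
\newblock Cambridge University Press, 1999.

\bibitem{kuhn2019}
F.~K{\"u}hn and R.~L. Schilling.
\newblock On the domain of fractional {L}aplacians and related generators of {F}eller processes.
\newblock arXiv:1610.08197, 2016.

\end{thebibliography}

\end{document}
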